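\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\obA}{\overline{\mathbf{A}}}
\newcommand{\ofA}{\overline{\mathfrak{A}}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oK}{\overline{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tTheta}{\widetilde{\Theta}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{trdeg}}

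\begin{document}

\title[A short proof of uniformity of stably integral points]
{A short proof of uniformity of stably integral points on principally
polarized abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abramovich and Matsuki deduced from the conjecture of Lang and Vojta that
principally polarized abelian surfaces over a fixed number field have
boundedly many stably integral points off the theta divisor. We give a
simpler proof of their theorem. An ultraproduct takes the place of
correlation, and square-integrable forms made from Siegel cusp forms take
the place of positivity theorems and of the study of singularities. No
fibered power theorem and no earlier uniformity theorem is used, not even
for elliptic curves.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

\subsection{The Lang--Vojta conjecture}
Let $K$ be a number field and $S$ a finite set of places, including the
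archimedean ones. For a finite extension $L$ of $K$, write $\cO_{L,S}$ for
the integral closure in $L$ of the ring $\cO_{K,S}$ of $S$-integers.

Let $W$ be a smooth, projective, geometrically irreducible $K$-variety of
positive dimension, and $D\subset W$ a normal crossings divisor, possibly
empty. The variety $U=W\setminus D$ is of \emph{logarithmic general type}
when $K_W+D$ is big. Lang and Vojta (\cite{Lang}, \cite{Vojta}) conjecture
that in this case $\cU(\cO_{K,S})$ is never Zariski dense in $U$, whatever
the choice of $S$ and of the model $\cU$ of $U$ over $\cO_{K,S}$.

\subsection{Uniformity on curves}
Caporaso, Harris and Mazur \cite{CHM} discovered that the case
$D=\emptyset$ of the conjecture bounds the number of $K$-points on a curve
of genus $\geq 2$ in terms of $K$ and the genus alone. Integral points on an
elliptic curve admit no such bound, since a change of equation clears any
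finite set of denominators. Abramovich \cite{A:ell} therefore introduced
\emph{stably} integral points, those which are integral on the stable model
over a finite extension, and showed that the conjecture bounds their number.
Pacelli \cite{Pacelli} extended this to number fields of bounded degree.

\subsection{Abelian surfaces}
Stably integral points on a principally polarized abelian variety are
defined in the same way (Definition \ref{Def:stably}). Our aim is a new
proof of the following theorem of Abramovich and Matsuki \cite{AM}.

\begin{maintheorem}
The Lang--Vojta conjecture implies that for each $K$ and $S$ there is a
number $N(K,S)$ with the following property. If $A$ is a principally
polarized abelian variety of dimension $g\leq 2$ with theta divisor
$\Theta$, both defined over $K$, then $A\setminus\Theta$ has fewer than
$N(K,S)$ stably $S$-integral points.
\end{maintheorem}

The proof in \cite{AM} has two parts. The first shows that certain moduli
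spaces of pointed abelian varieties are of logarithmic general type. It uses
Kawamata's positivity theorem, equivariant tautological families, the
toroidal structure and log canonical singularities of stable families, and
descent of pluricanonical forms through quotient singularities. The second
part is an induction on families of subvarieties. It uses a strong form of
correlation, Ueno's structure theorem, the fibered power theorem
(\cite{CHM}, \cite{A:fibered}) and Pacelli's theorem. The later papers
\cite{AT} and \cite{ADT} extend this method to other pairs, again by way of
correlation and a fibered power theorem.

\subsection{Outline of the proof}
We use none of the tools just listed. We keep Alexeev's moduli of stable
pairs, in terms of which the theorem is stated. The other results quoted are
classical: resolution of singularities, N\'eron models, and the basic facts
on Siegel modular forms.

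If the theorem fails, an ultraproduct of counterexamples is a single abelian
variety $A$ with an uncountable set $\Sigma$ of points. Each tuple from
$\Sigma$ is the generic point of a subvariety of a moduli space on which
integral points are dense, and we are free to choose the tuple. The
complement of $\Theta$ is affine, so one suitably square-integrable form of
top degree on this subvariety contradicts the conjecture. Cusp forms give
such forms on full fibered powers of a family of abelian varieties. Unless
uncountably many points of $\Sigma$ lie on one elliptic curve, we can choose
the tuple so that its subvariety is generically finite over a full fibered
power, and pull the form back. In the remaining case we pull back and then
take a trace.

Section \ref{Sec:moduli} sets up the moduli spaces, Section \ref{Sec:forms}
treats the forms, and Section \ref{Sec:proof} proves the Main Theorem.

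\subsection{Sources}
The moduli interpretation of stably integral points is from \cite{AM}. So
are the idea of taking a point of $\Theta$ as origin on an elliptic curve in
$A$, and Lemma \ref{Lem:neron}, of which we give a shorter proof. Spreading
a fixed loss over many factors, as we do in \ref{Ssec:elliptic}, is the
central idea of \cite{CHM}, and symmetrizing over conjugate points follows
\cite{A:ell} and \cite{Pacelli}. The relation between cusp forms and
canonical forms on fibered powers of the universal abelian variety is due to
Shioda, Shokurov, Hatada and Ma; see \cite{Ma}. For the use of integrability
to bound poles of forms see \cite{Freitag}, \cite{Sakai} and \cite{Ma}.
Nonstandard number fields were applied to integral points by Robinson and
Roquette \cite{RR}, and compactness arguments for uniformity are familiar
from work of Hrushovski and Scanlon; see \cite{Scanlon}. What I believe to be
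new is the way these are combined, and in particular the choice of points in
Lemma \ref{Lem:choice} and the trace argument in \ref{Ssec:elliptic}.

%--------------------------------------------------------------------
\section{Moduli of stable pairs}\label{Sec:moduli}

\subsection{Stable pairs}\label{Ssec:pairs}
A \emph{stable pair} $(\cP,\tTheta)$ over a base scheme consists of a flat
proper scheme $\cP$, an action on it of a semiabelian scheme $\cG$, and a
relatively ample effective divisor $\tTheta$. The fibers satisfy conditions
which we shall not need (\cite{Alexeev}, Definitions 1.1.9 and 1.1.15). A
principally polarized abelian variety with a theta divisor, acting on itself
by translations, is a stable pair. Isomorphisms of pairs need not preserve
origins.

By \cite{Alexeev}, Theorem 5.10.1, the principally polarized abelian
varieties of dimension $g$ form an open part of a component $\ofA_g$ of the
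stack of stable pairs, and $\ofA_g$ is proper over $\ZZ$ with finite
diagonal. For $g=1$ its complex points are the cubics $v^2=u^3+au+b$ with
$(a,b)\neq(0,0)$, the divisor being the point at infinity.

Let $\obA_{g,n}$ be the coarse moduli space \cite{KM} of the $n$-th fibered
power of the universal family over $\ofA_g$. It is a proper algebraic space
over $\ZZ$, whose points we write as $[A,\Theta;P_1,\dots,P_n]$. Let
$$V_{g,n}\subset\obA_{g,n}$$
be the open subspace where no $P_i$ lies on $\Theta$. For a group $G$ of
permutations of the marked points we also have the quotients
$V=V_{g,n}/G\subset\oV=\obA_{g,n}/G$.

Let $\bA_g$ be the usual coarse moduli space of principally polarized
abelian varieties. In characteristic $0$, the part of $\oV$ above $\bA_g$ is
a quasi-projective variety. The part of $V$ above $\bA_g$ is \emph{affine}
over $\bA_g$, since the theta divisor is relatively ample.

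\subsection{Stably integral points}\label{Ssec:stably}
Let $(A,\Theta)$ be a principally polarized abelian variety with theta
divisor over $K$.

\begin{definition}[\cite{AM}]\label{Def:stably}
A point $P\in A(K)$ is \emph{stably $S$-integral} if, for some finite
extension $L$ of $K$, the pair $(A,\Theta)_L$ extends to a stable pair
$(\cP,\tTheta)\in\ofA_g(\cO_{L,S})$ in which the section through $P$ does
not meet $\tTheta$.
\end{definition}

Call a $K$-point of $V=V_{g,n}/G$ \emph{$S$-integral} if it extends to a
morphism $\Spec\cO_{L,S}\to V$ for some finite extension $L$. Stable models
are unique, because $\ofA_g$ is separated. Hence if $P_1,\dots,P_n$ are
stably $S$-integral, a single model serves for all of them, and
$[A,\Theta;P_1,\dots,P_n]$ is an $S$-integral point of $V_{g,n}$.

\subsection{Restriction to an elliptic curve}

\begin{lemma}\label{Lem:neron}
Let $E\subset A$ be an elliptic subgroup over $K$. Suppose that $P\in A(K)$
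is stably $S$-integral, that $O\in\Theta(K)$, and that $P-O\in E$. Then
$P-O$ is stably $S$-integral on $(E,0)$.
\end{lemma}

{\bf Proof.} After a finite extension of $K$, both $(A,\Theta)$ and $(E,0)$
have stable models. Let $\cG$ be the semiabelian scheme acting on the first
model $(\cP,\tTheta)$, and let $\cE$ be the smooth locus of the second.
Being semiabelian, $\cG$ and $\cE$ are the identity components of the
N\'eron models of $A$ and $E$ (\cite{BLR}, \S 7.4, Proposition 3). So the
inclusion $E\to A$ extends to a homomorphism $\cE\to\cG$.

Suppose $P-O$ reduces to $0$ at a prime $\mathfrak p$ outside $S$. Then near
$\mathfrak p$ it is a section of $\cE$, whose image in $\cG$ reduces to the
identity. This image carries the section $O$ of $\cP$ to the section $P$.
Thus $P$ and $O$ have the same reduction at $\mathfrak p$. This is
impossible, since $O$ lies on $\tTheta$. \qed

%--------------------------------------------------------------------
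\section{Square-integrable forms}\label{Sec:forms}

A \emph{top form} on an irreducible complex variety will mean a nonzero
rational differential form $\omega$ of top degree. It defines a measure
$|\omega|^2=|\omega\wedge\bar\omega|$. Integrals are taken over a dense
Zariski open set on which the integrand is defined. Their finiteness is
unaffected by pulling back along a generically finite dominant rational map.

A \emph{gauge} on an affine open set $M\subset(\bA_g)_\CC$ is a function
$$\Phi=\max(1,|\phi_1|,\dots,|\phi_s|),$$
where $\phi_1,\dots,\phi_s$ generate the coordinate ring of $M$. We use the
same letter for its pullbacks.

\subsection{A criterion for logarithmic general type}
Fix an embedding $\oK\subset\CC$, and let $V=V_{g,h}/G\subset\oV$ be as in
\ref{Ssec:pairs}.

\begin{proposition}\label{Prop:criterion}
Let $X\subset\oV_K$ be closed, geometrically integral and of positive
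dimension. Suppose that its generic point lies in $V$, above an affine open
set $M\subset(\bA_g)_\CC$ with gauge $\Phi$. Suppose also that for some
$n\geq1$ there are top forms $\omega_1,\dots,\omega_n$ on $X_\CC$ such that
\begin{enumerate}
\item[(a)] each $\Phi^2|\omega_i|^2$ is integrable on compact subsets of
$(X\cap V)(\CC)$;
\item[(b)] $\Phi^2\prod_{i=1}^n|\omega_i|^{2/n}$ is integrable on $X(\CC)$.
\end{enumerate}
Then the Lang--Vojta conjecture implies that the $S$-integral points of $V$
lying on $X$ are not Zariski dense in $X$.
\end{proposition}

Note that for $n=1$ condition (a) follows from (b).

{\bf Proof.} By Chow's lemma and resolution of singularities there is a
birational morphism $W\to X$ over $K$, with $W$ smooth and projective, such
that the inverse image $U$ of $V$ is the complement of a normal crossings
divisor $D$. Let $\Lambda$ be the least effective divisor on $W_\CC$ with
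$\operatorname{div}(\phi_j)\geq-\Lambda$ for all nonzero $\phi_j$.

The complement of $\Lambda$ lies above $M$. So the complement of
$\Lambda+D$ maps by a birational morphism to the part of $X\cap V$ above
$M$, which is affine. The coordinates of this affine variety have poles only
along $\Lambda+D$, and they generate the function field of $W_\CC$. Hence
$\Lambda+D$ is big.

Let $C$ be a prime divisor on $W_\CC$, of multiplicity $\ell\geq0$ in
$\Lambda$. Near a general point of $C$, with local equation $\zeta$, the
function $\Phi$ is comparable to $|\zeta|^{-\ell}$. Now $|\zeta|^{2\alpha}$
is locally integrable only for $\alpha>-1$, and orders of vanishing are
integers. If $C\not\subset D$, then (a) gives $\ord_C\omega_i\geq\ell$ for
every $i$. If $C\subset D$, then (b) gives
$\sum_i\ord_C\omega_i\geq n\ell-n+1$. Therefore
$$n(K_W+D)\ \sim\ \sum_i\operatorname{div}(\omega_i)+nD
\ \geq\ n\Lambda+D\ \geq\ \Lambda+D,$$
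and $U$ is of logarithmic general type.

For a suitable finite $S'\supset S$, the morphism $W\to\oV$ extends to a
projective model $\cW$ over $\cO_{K,S'}$. The inverse image $\cU\subset\cW$
of $V$ is a model of $U$. Consider an $S$-integral point of $V$ in the open
part of $X$ over which $W\to X$ is an isomorphism. It lifts to
$W(K)=\cW(\cO_{K,S'})$, and the lift lies in $\cU(\cO_{K,S'})$ because $\oV$
is separated. By the conjecture such points are not dense. \qed

\subsection{Forms on fibered powers}
We recall two facts about modular forms for $\mathrm{Sp}_{2g}(\ZZ)$; see
\cite{Baily} and \cite{Freitag}. First, $(\bA_g)_\CC$ is open in the Satake
compactification, which is $\operatorname{Proj}$ of the ring of modular
forms, and its complement is the common zero set of the cusp forms. Second,
for a cusp form $f$ of weight $w$, the function
$\|f\|=|f(\tau)|(\det\operatorname{Im}\tau)^{w/2}$ on $\bA_g(\CC)$ is
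bounded.

For an irreducible closed subvariety $B\subset(\bA_g)_\CC$, let $B_m$ be its
reduced inverse image in $(\obA_{g,m})_\CC$. This is an irreducible variety
of dimension $\dim B+gm$.

\begin{proposition}\label{Prop:cusp}
There is an affine open set $M\subset(\bA_g)_\CC$ meeting $B$ with the
following property. For any gauge $\Phi$ on $M$ and any $t\geq0$, there are
arbitrarily large $m$ such that $B_m$ carries a top form $\omega$ with
$$\int_{B_m}\Phi^t|\omega|^2<\infty.$$
For $g=1$ one can take $M$ to be the whole $j$-line.
\end{proposition}

{\bf Proof.} Choose a cusp form $f$ which does not vanish identically on
$B$; for $g=1$ take the discriminant. Then $M=\{f\neq0\}$ is affine, and a
regular function on $M$ is a modular form divided by a power of $f$.
Multiplying numerator and denominator by $f$ makes the numerator a cusp
form. So after replacing $f$ by a power we have $\phi_j=f_j/f$, with $f$ and
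all the $f_j$ cusp forms of one weight $w$. It follows that
\begin{equation}\label{Eq:bounded}
\Phi\,\|f\|=\max(\|f\|,\|f_1\|,\dots,\|f_s\|)\quad\text{is bounded.}
\end{equation}

Let $d=\dim B$. Number the $\phi_j$ so that
$(\phi_1,\dots,\phi_d):B\cap M\to\CC^d$ is generically finite, and put
$\eta=d\phi_1\wedge\dots\wedge d\phi_d$, with $\eta=1$ if $d=0$. Comparison
with an integral over $\CC^d$ gives
\begin{equation}\label{Eq:base}
\int_B\Phi^{-2d-1}|\eta|^2<\infty.
\end{equation}

For $m=pw$ with $p\geq1$, set
$$\omega=f(\tau)^p\;\eta\wedge dz_1\wedge\dots\wedge dz_m,$$
where $dz_i$ is the standard $g$-form on the $i$-th copy of
$\CC^g/(\ZZ^g+\tau\ZZ^g)$. Since $\eta$ has top degree on $B$, this is
unchanged by translations, even ones which vary with $\tau$. It is also
unchanged by $\mathrm{Sp}_{2g}(\ZZ)$: each $dz_i$ is divided by the factor
of automorphy, and $f^p$ is multiplied by the $m$-th power of that factor.
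The pointed pair at a general point of $B_m$ has no nontrivial
automorphisms, so $\omega$ is a well defined nonzero holomorphic form on a
dense Zariski open subset of $B_m$.

The integral of $|dz_i|^2$ over the torus is a constant multiple of
$\det\operatorname{Im}\tau$. By Fubini's theorem and \eqref{Eq:bounded},
$$\int_{B_m}\Phi^t|\omega|^2
= c_1\int_B\Phi^t\|f\|^{2p}|\eta|^2
\leq c_2\int_B\Phi^{t-2p}|\eta|^2$$
for some constants $c_1,c_2$. By \eqref{Eq:base} this is finite once
$2p\geq t+2d+1$. In particular $\omega$ is then square-integrable, so it
extends holomorphically to a smooth projective model of $B_m$ and is
algebraic. \qed

\subsection{An estimate on elliptic curves}\label{Ssec:estimate}
For a point $(u,v)$ on the cubic $v^2=u^3+au+b$, put $\delta=4a^3+27b^2$ and
$$\Phi=\max\bigl(1,|a^3/\delta|\bigr),\qquad
\rho=\frac{u^6}{\delta},\qquad
r=\max\Bigl(1,\ \frac{|u|}{\max(|a|^3,|\delta|)^{1/6}}\Bigr).$$
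These are unchanged when the equation is rescaled. Thus $\Phi$ is a gauge on
the $j$-line, $\rho$ is a rational function on $(V_{1,1})_\CC$, and $r$ is a
continuous function on all of $V_{1,1}(\CC)$. From the definitions,
\begin{equation}\label{Eq:rho}
|\rho|\leq\Phi\,r^6 .
\end{equation}

\begin{lemma}\label{Lem:mean}
On every complex elliptic curve, the mean value of $r^{1/2}$ for Haar
measure is less than $13$.
\end{lemma}

{\bf Proof.} Rescale so that $\max(|a|^3,|\delta|)=1$. Then $|a|,|b|\leq1$
and $r=\max(1,|u|)$. The image of Haar measure on the $u$-line is
proportional to $|du|^2/|u^3+au+b|$. For $|u|\geq2$ the denominator lies
between $\frac12|u|^3$ and $2|u|^3$. So the mean value is at most
$$\sqrt2+4\,\frac{\int_{|u|\geq2}|u|^{-5/2}|du|^2}
{\int_{|u|\geq2}|u|^{-3}|du|^2}=9\sqrt2<13. \qquad\qed$$

%--------------------------------------------------------------------
\section{Proof of the Main Theorem}\label{Sec:proof}

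Assume the Lang--Vojta conjecture, and suppose that there is no bound for
some $K$, $S$ and $g\in\{1,2\}$. For each $\nu\geq1$ choose
$(A_\nu,\Theta_\nu)$ of dimension $g$ over $K$, with a set $\Sigma_\nu$ of
more than $\nu$ stably $S$-integral points. We shall contradict Proposition
\ref{Prop:criterion}.

\subsection{Reduction to a single abelian variety}\label{Ssec:ultra}
Fix a nonprincipal ultrafilter on the positive integers; ``almost all
$\nu$'' refers to it. Let $\KK$ be the field of sequences in $K$, two
sequences being identified if they agree for almost all $\nu$. Let
$\Omega\supset\oK$ be an algebraic closure of $\KK$. A $\KK$-point $x$ of a
$K$-scheme of finite type is the same as a sequence $(x_\nu)$ of $K$-points,
up to the same identification. It lies in a given open or closed subscheme
if and only if almost all $x_\nu$ do.

The divisor $3\Theta_\nu$ embeds $A_\nu$ and $\Theta_\nu$ in
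$\mathbb P^{3^g-1}_K$ with fixed Hilbert polynomials. Hence the
$(A_\nu,\Theta_\nu)$ are the fibers, at a sequence of $K$-points, of one
family of principally polarized abelian varieties with theta divisor over a
base of finite type. This sequence is a $\KK$-point of the base. Let
$(A,\Theta)$ be the fiber there, and let
$$\Sigma\subset(A\setminus\Theta)(\KK)$$
consist of the points $(P_\nu)$ with $P_\nu\in\Sigma_\nu$.

The \emph{locus} of an $\Omega$-point of one of our moduli spaces is the
smallest closed subvariety over $\oK$ which contains it. We view loci as
complex varieties through $\oK\subset\CC$. We need three observations.

\subsubsection{}\label{Sssec:uncountable}
{\em The set $\Sigma$ is uncountable.}

Given $P^1,P^2,\ldots\in\Sigma$, choose $P_\nu\in\Sigma_\nu$ different from
$P^1_\nu,\dots,P^\nu_\nu$. Then $(P_\nu)$ differs from every $P^i$.

\subsubsection{}\label{Sssec:dense}
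{\em Let $x=(x_\nu)$ be a $\KK$-point of $V=V_{g',h}/G$ above $\bA_{g'}$,
with almost all $x_\nu$ $S$-integral. Then its locus $X\subset\oV$ is
defined over $K$ and has a dense set of $S$-integral points.}

Let $X$ be the closure of $x$ over $K$. Every nonempty open subset of $X$
contains $x$, hence almost all $x_\nu$. So $S$-integral points are dense in
$X$. An irreducible $K$-variety with dense $K$-points is geometrically
irreducible, so $X$ is the locus of $x$.

\subsubsection{}\label{Sssec:dim}
{\em Let $(A',\Theta')$ be a principally polarized abelian variety with
theta divisor over $\Omega$, and let $B\subset\bA_{g'}$ be the locus of its
moduli point. Let $k_0\subset\Omega$ be the algebraic closure of $\oK(B)$,
and fix a model of the pair over $k_0$. Then the locus of
$[A',\Theta';P_1,\dots,P_m]$ has dimension
$$\dim B+\trdeg_{k_0}k_0(P_1,\dots,P_m).$$
In particular it is the closure of $B_m$ if $(P_1,\dots,P_m)$ is a generic
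point of $(A')^m$ over $k_0$.}

The model exists because the moduli point is rational over the algebraically
closed field $k_0$. The formula holds because the fiber of $\obA_{g',m}$
over that point is the image of $(A')^m$ under a finite map defined over
$k_0$.

\subsection{The general case}\label{Ssec:general}
Suppose first that every coset of an elliptic curve in $A_\Omega$ contains
at most countably many points of $\Sigma$. By \ref{Sssec:uncountable} this
forces $g=2$. Take $B$, $k_0$ and a model of $(A,\Theta)_\Omega$ as in
\ref{Sssec:dim}. The model may have a different origin from $A$, but the
point $2P-P'$ does not depend on the choice of origin.

\begin{lemma}\label{Lem:choice}
Let $k$ be a countable algebraically closed field with
$k_0\subset k\subset\Omega$. There are $P,P'\in\Sigma$, possibly equal, such
that $\trdeg_k k(P,P')=2$ and $2P-P'$ is a generic point of $A$ over $k$.
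\end{lemma}

{\bf Proof.} If some $P\in\Sigma$ is generic over $k$, take $P'=P$.
Otherwise $\Sigma$ is covered by the countably many irreducible curves
defined over $k$, and one of them, say $H$, contains uncountably many points
of $\Sigma$. Choose $P\in\Sigma\cap H$ not defined over $k$, and then
$P'\in\Sigma\cap H$ not algebraic over $k(P)$. Then $(P,P')$ is a generic
point of $H\times H$ over $k$.

It remains to see that the map $H\times H\to A$, $(q,q')\mapsto 2q-q'$, is
dominant. If not, its image is an irreducible curve, which equals $2q-H$ for
every $q\in H$. Then $H$ is stable under the infinitely many translations by
$2(q-q')$ with $q,q'\in H$. So its stabilizer has positive dimension, and
$H$ is a coset of an elliptic curve, contrary to our assumption. \qed

\medskip
By Proposition \ref{Prop:cusp} there are $M$, $\Phi$, $m\geq1$ and a top
form $\omega$ on $B_m$ with $\Phi^2|\omega|^2$ integrable. Apply the lemma
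$m$ times, each time taking for $k$ the algebraic closure of the field
generated over $k_0$ by the points already chosen. We obtain
$P_1,P_1',\dots,P_m,P_m'\in\Sigma$, of total transcendence degree $2m$ over
$k_0$, such that $(2P_i-P_i')_{i}$ is a generic point of $A^m$ over $k_0$.

Let $X\subset\obA_{2,2m}$ be the locus of
$[A,\Theta;P_1,P_1',\dots,P_m,P_m']$. By \ref{Ssec:stably} and
\ref{Sssec:dense}, the $S$-integral points are dense in $X$. By
\ref{Sssec:dim} we have $\dim X=\dim B+2m=\dim B_m$, and the rule
$(P_i,P_i')\mapsto 2P_i-P_i'$ defines a dominant rational map
$X\dashrightarrow B_m$ over $B$. This map is therefore generically finite.
So the pullback of $\omega$ satisfies the hypotheses of Proposition
\ref{Prop:criterion} with $n=1$, a contradiction.

\subsection{The case of an elliptic curve in $A$}\label{Ssec:elliptic}
Suppose now that a coset $H$ of an elliptic curve $E\subset A_\Omega$
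contains uncountably many points of $\Sigma$. Having infinitely many
$\KK$-points, $H$ is defined over $\KK$, and so is $E=H-H$. The divisor
$\Theta$ is ample and does not contain $H$. So $H\cap\Theta$ consists of
distinct points $O_1,\dots,O_e$ with $e\geq1$, and these are permuted by
$\operatorname{Gal}(\Omega/\KK)$.

\subsubsection{The choice of points}
Take $B$, $k_0$ and a model as in \ref{Sssec:dim}, this time for the pair
$(E,0)$. Put $T_l=O_1-O_l\in E(\Omega)$. Let $k_1$ be the algebraic closure
of $k_0(T_2,\dots,T_e)$ and let $c=\trdeg_{k_0}k_1$. Number the $O_l$ so
that $T_2,\dots,T_{c+1}$ are algebraically independent over $k_0$.

Let $\Phi$ be the gauge of \ref{Ssec:estimate}. By Proposition
\ref{Prop:cusp} there are an integer $n\geq24e^2$ and a top form $\omega$ on
$B_{n+c}$ such that the measure
$$\lambda=\Phi^{2e^2+2}|\omega|^2$$
is finite. Since $\Sigma\cap H$ is uncountable, we can choose
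$P_1,\dots,P_n\in\Sigma\cap H$ such that the points $z_i=P_i-O_1$ of $E$ are
algebraically independent over $k_1$. Put
$$R_{il}=P_i-O_l=z_i+T_l,\qquad
y=[E,0;(R_{il})_{i\leq n,\,l\leq e}]\in V_{1,ne}(\Omega).$$
Let the symmetric group $G=\mathfrak S_e$ act on the index $l$, and let $x$
be the image of $y$ in $V=V_{1,ne}/G$. Let $Y\subset\obA_{1,ne}$ and
$X\subset\oV$ be the loci of $y$ and $x$. The map $Y\to X$ is finite and
surjective.

\subsubsection{Integral points are dense in $X$}\label{Sssec:ell-dense}
The Galois group only permutes the index $l$, so $x$ is a $\KK$-point, say
$x=(x_\nu)$. The $O_l$ are rational over a finite extension of $\KK$, which
is an ultraproduct of finite extensions $L_\nu$ of $K$. The curve $E$ and
the points $P_i$, $O_l$ involve only finitely many coefficients. So for
almost all $\nu$ they come from an elliptic subgroup $E_\nu\subset A_\nu$
and points $P_{i\nu}\in\Sigma_\nu$ and $O_{l\nu}\in\Theta_\nu(L_\nu)$ with
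$P_{i\nu}-O_{l\nu}\in E_\nu$, and $x_\nu$ is the image of
$[E_\nu,0;(P_{i\nu}-O_{l\nu})]$. By Lemma \ref{Lem:neron}, applied over
$L_\nu$, these $x_\nu$ are $S$-integral. By \ref{Sssec:dense}, $X$ is
defined over $K$ and its $S$-integral points are dense.

\subsubsection{A form on $Y$}
Spread out $E$ and the $T_l$ to a family of elliptic curves $\cE\to Z$ with
sections $T_l$, where $Z$ is a smooth $\oK$-variety whose function field has
algebraic closure $k_1$. Consider the maps
$$\cE^n_Z\longrightarrow Y\dashrightarrow B_{n+c}.$$
The first sends $(z_i)$ to $(z_i+T_l)$. The second sends $(R_{il})$ to
$$(R_{11},\dots,R_{n1},\ R_{12}-R_{11},\dots,R_{1,c+1}-R_{11}).$$
Our point $(z_1,\dots,z_n)$ is generic on $\cE_Z^n$. Its successive images
are $y$ and $(z_1,\dots,z_n,T_2,\dots,T_{c+1})$, and the latter is generic
on $B_{n+c}$ by \ref{Sssec:dim}. So both maps are dominant. Both ends have
dimension $\dim B+c+n>0$, so both maps are generically finite. We keep the
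names $\omega$ and $\lambda$ for the pullbacks.

Let $\rho_{il}$ and $r_{il}$ be the functions $\rho$ and $r$ of
\ref{Ssec:estimate}, evaluated at the marked point with index $(i,l)$, and
put $r_i=\max_l r_{il}$. We claim that
\begin{equation}\label{Eq:fubini}
\int_Y (r_1\cdots r_n)^{1/2}\,d\lambda<\infty.
\end{equation}
We may integrate over $\cE^n_Z$ instead. There $\omega$ is
square-integrable, hence holomorphic. Since the fibers are compact tori,
$\omega$ is locally over $Z$ the product of a form on $Z$ with
$dz_1\wedge\dots\wedge dz_n$. So $\lambda$ induces a Haar measure on the
fibers. On a fiber, $r_i$ depends only on $z_i$, and
$r_i^{1/2}\leq\sum_l r(z_i+T_l)^{1/2}$. By Lemma \ref{Lem:mean} and Fubini's
theorem, the integral is at most $(13e)^n$ times the total mass of
$\lambda$. This proves \eqref{Eq:fubini}.

\subsubsection{Forms on $X$}
Let $\Gamma\subset G$ be the stabilizer of $Y$, so that
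$\CC(X)=\CC(Y)^\Gamma$. Fix $i$. The functions $\rho_{i1},\dots,\rho_{ie}$
on $Y$ are distinct, because $z\mapsto\rho(z+T_l)$ has its only pole on $E$
at $-T_l$. The group $\Gamma$ permutes them, and only the identity fixes
them all. By Galois theory they generate $\CC(Y)$ over $\CC(X)$, and each
has degree $\leq e$ over $\CC(X)$. Hence the monomials of degree $\leq e^2$
in $\rho_{i1},\dots,\rho_{ie}$ span $\CC(Y)$ over $\CC(X)$. The trace
pairing is nondegenerate, so for one such monomial $\mu_i$ the form
$$\omega_i=\sum_{\gamma\in\Gamma}\gamma^*(\mu_i\,\omega)$$
is nonzero. Being $\Gamma$-invariant, it is a top form on $X$.

The functions $\Phi$ and $r_i$ are $\Gamma$-invariant, and \eqref{Eq:rho}
gives $|\gamma^*\mu_i|\leq(\Phi r_i^6)^{e^2}$. By the Cauchy--Schwarz
inequality we have, on $Y$,
\begin{equation}\label{Eq:trace}
\Phi^2|\omega_i|^2\ \leq\ |\Gamma|\;r_i^{12e^2}
\sum_{\gamma\in\Gamma}\gamma^*\lambda .
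\end{equation}
A compact subset of $(X\cap V)(\CC)$ has compact inverse image in
$(Y\cap V_{1,ne})(\CC)$, where $r_i$ is continuous and hence bounded. As
$\lambda$ is finite, condition (a) of Proposition \ref{Prop:criterion}
follows. Next take the geometric mean of the $n$ inequalities
\eqref{Eq:trace}. Since $12e^2/n\leq1/2$, we get
$$\Phi^2\prod_{i=1}^n|\omega_i|^{2/n}\ \leq\
|\Gamma|\sum_{\gamma\in\Gamma}
\gamma^*\bigl((r_1\cdots r_n)^{1/2}\lambda\bigr).$$
The right side is integrable by \eqref{Eq:fubini}, which gives condition
(b).

Proposition \ref{Prop:criterion} now contradicts \ref{Sssec:ell-dense}. Both
cases are therefore impossible, and the Main Theorem is proved. \qed

\subsection{Higher dimensions}
The hypothesis $g\leq2$ was used only in \ref{Ssec:general}, where a point
which is not generic must lie on a curve. For $g\geq3$ one would also have
to treat intermediate subvarieties, among them cosets of abelian
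subvarieties on which $\Theta$ does not induce a principal polarization.
This is the difficulty already noted in \cite{AM}, and we make no claim in
that case.

\end{document}
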